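# Exact amplification and stability exponents of the robust spectrum in one-dimensional non-Hermitian quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasicrystal with complex phase $\theta=\phi+ih$ keeps its Hermitian spectrum $\Sigma$ for $|h|<h_c$, where $h_c$ is the smallest Lyapunov exponent (LE) of the dual model on $\Sigma$. We determine how stable this robust spectrum is. For every Diophantine frequency and every subcritical trigonometric potential, we prove that the propagator norm has upper growth exponent exactly $|h|/h_c$, and that the resolvent has upper divergence exponent exactly $1+|h|/h_c$ at $\Sigma$. Hence the Hamiltonian is not similar to a Hermitian one for any $h\neq0$, and perturbations displace its spectrum with the optimal Hölder exponent $h_c/(h_c+|h|)$. The result extends to analytic potentials and does not require the dual LEs to be simple. Any non-reciprocal hopping changes the resolvent exponent to $1$, apart from an explicit countable set of hopping parameters where it is $2$.

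## I. Introduction

The Aubry-André (AA) model is the basic example of a localization transition without randomness [1,2]. It can be made non-Hermitian by non-reciprocal hopping [3,5] or by a complex phase in the potential. In the second case, Longhi found that localization sets in where the spectrum ceases to be real [4].

Liu, Zhou and Chen [7] organized these phenomena through Avila's global theory [6]. They located the $\mathcal{PT}$-breaking point of a general model at $h_c=\min\chi_1(E)$, with $\chi_1$ the smallest dual LE. They also showed that the spectrum does not move for $|h|<h_c$, and called it *robust*. The underlying formula for the complexified LE is proved in [8], and the relation between winding number and acceleration in [9]. Isospectrality is studied further in [10], which includes a proof for the AA model.

These works locate the spectrum as a set. For a non-normal operator, this does not tell us whether the evolution is bounded, whether an equivalent Hermitian Hamiltonian exists, or how far a perturbation can move the spectrum [11]. Pseudospectra of finite quasiperiodic lattices have been explored numerically [12], but we know of no exact result for the unbroken phase.

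We answer these three questions with one number, $p=|h|/h_c$. The dual LE thus controls the whole unbroken phase quantitatively, and $h_c$ is already encoded in the dynamics at arbitrarily small $h$. The heuristic reason is simple. Two resonant sites of the dual model at distance $\ell$ exchange amplitude in a time $t\sim e^{h_c\ell}$, and the complex phase multiplies that amplitude by $e^{|h|\ell}=t^{p}$. Such pairs of sites also produce logarithmic transport in Hermitian chains [13]. The difficulty is that a general dual model has several decay channels, whose contributions to tunneling might cancel. We prove that they cannot cancel at all large scales.

Several tools are borrowed. The polynomial structure of the dual determinants and its use through Lagrange interpolation are due to Jitomirskaya [2]. They were extended to long-range and subcritical dual models in [14–16]. Gap estimates like our Lemma 3 were obtained by other methods in [17]. We also use Kotani theory [18] and Craig's product formula [19]. The new steps are a phase-uniform Green's function bound with the sharp power of the distance to $\Sigma$, and an interpolation argument that excludes the cancellations.

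Section II states the results. Sections III and IV prove the upper and lower bounds. Section V treats non-reciprocal hopping and examples, and Section VI is a summary. The technical lemmas are proved in the appendices.

## II. Models and main results

On $\ell^2(\mathbb Z)$ we consider

$$
(H_{h,g}u)_j=e^{-g}u_{j+1}+e^{g}u_{j-1}+V(\theta+j\alpha)u_j,\qquad \theta=\phi+ih,\quad\alpha=2\pi\omega .
$$

The potential $V(\theta)=\sum_l v_le^{il\theta}$ is real on $\mathbb R$ and holomorphic for $|\mathrm{Im}\,\theta|<r$. The frequency is Diophantine: $\mathrm{dist}(k\omega,\mathbb Z)\ge c|k|^{-\tau}$ for $k\ne0$. This includes the golden mean.

We write $H_h=H_{h,0}$ and $R_h(E)=(H_h-E)^{-1}$. Let $\Sigma$ be the spectrum of $H_0$ and $\mathcal N$ its integrated density of states. Let $\gamma(E,h)$ be the LE of the transfer matrices

$$
T(\theta)=\begin{pmatrix}E-V(\theta)&-1\\1&0\end{pmatrix}
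$$

on the line $\mathrm{Im}\,\theta=h$, and put $\gamma(E)=\gamma(E,0)$. Averages over the line $\mathrm{Im}\,\theta=y$ are denoted by $\langle\cdot\rangle_y$. Constants $C,c>0$ may depend on the model and on fixed auxiliary parameters.

### A. Models with complex quasiperiodic potential

Define

$$
h_c=\sup\{h\in[0,r):\ \gamma(E,h)=0\text{ for all }E\in\Sigma\}.
$$

For real $E$ the LE is even and convex in $h$, so it vanishes on $\Sigma$ for all $|h|<h_c$. **We assume throughout that $0<h_c<r$.**

For a nonconstant trigonometric polynomial, $r=\infty$. For real $E$ one then has $\gamma(E,h)=\gamma(E)+\sum_j\max(|h|-\chi_j(E),0)$, where $\chi_1\le\chi_2\le\cdots$ are the non-negative dual LEs [8]. In this case our assumption says that the Hermitian model is subcritical on all of $\Sigma$, and $h_c=\min_\Sigma\chi_1$. This is the regime of the robust real spectrum in [7].

**Theorem 1.** *Let $0<|h|<h_c$ and $p=|h|/h_c$. For every $\phi$, the spectrum of $H_h$ is $\Sigma$, and*

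$$
\limsup_{t\to+\infty}\frac{\ln\|e^{-itH_h}\|}{\ln t}=p,\tag{1}
$$

$$
\limsup_{E\notin\Sigma,\ \mathrm{dist}(E,\Sigma)\to0}\ \frac{\ln\|R_h(E)\|}{\ln\,(1/\mathrm{dist}(E,\Sigma))}=1+p.\tag{2}
$$

*The value in (2) is attained along a sequence of midpoints of spectral gaps.*

**Corollary.** *For $0<|h|<h_c$ the following hold.*

*(a) $H_h$ is not similar to a self-adjoint operator. Equivalently, there is no bounded, boundedly invertible metric $\Theta>0$ with $\Theta H_h=H_h^*\Theta$.*

*(b) Let $\Delta(\epsilon)$ be the supremum of $\mathrm{dist}(z,\Sigma)$ over $z\in\mathrm{spec}(H_h+B)$ and $\|B\|\le\epsilon$. Then*

$$
\liminf_{\epsilon\to0}\frac{\ln\Delta(\epsilon)}{\ln\epsilon}=\frac{h_c}{h_c+|h|}.
$$

Part (a) holds because a similarity would make the propagator bounded, contrary to (1). Part (b) follows from (2). Indeed, a point $z\notin\Sigma$ of the perturbed spectrum satisfies $\|R_h(z)\|\ge1/\epsilon$. Conversely, if $\|R_h(z)\|>1/\epsilon$, a rank-one perturbation of norm less than $\epsilon$ makes $z$ an eigenvalue.

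### B. Effect of non-reciprocal hopping

**Theorem 2.** *Let $|h|<h_c$ and $g\neq0$. The spectrum of $H_{h,g}$ is $\Gamma_g=\{E:\gamma(E)=|g|\}$, and for $E\notin\Gamma_g$ near $\Gamma_g$,*

$$
\frac{c}{|\gamma(E)-|g||}\le\|(H_{h,g}-E)^{-1}\|\le\frac{C}{|\gamma(E)-|g||}.
$$

*The exponent in (2), with $H_{h,g}$ and $\Gamma_g$ in place of $H_h$ and $\Sigma$, equals $2$ if $|g|$ is the maximum of $\gamma$ over a gap of $\Sigma$. Otherwise it equals $1$.*

The location of $\Gamma_g$ is the familiar Hatano-Nelson criterion. The theorem shows that the continuously varying exponent is special to reciprocal hopping.

## III. Dual model and upper bounds

### A. Duality

Write $H_h=U+U^*+\sum_lv_le^{-lh}Z^l$, where $U$ is the shift and $Z$ is multiplication by $e^{i(\phi+j\alpha)}$. The relation $UZ=e^{i\alpha}ZU$ defines the irrational rotation algebra. This algebra is simple and has a unique normalized trace $\mathrm{tr}$, given by the phase average of a diagonal matrix element.

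Spectra and norms are therefore independent of $\phi$. They can be computed, for any real $x$, in the dual representation

$$
(\tilde H_h(x)u)_n=2\cos(x+n\alpha)u_n+\sum_lv_le^{-lh}u_{n-l}.
$$

Here the complex phase is a gauge factor:

$$
\tilde H_h(x)(m,n)=e^{-h(m-n)}\tilde H_0(x)(m,n).\tag{3}
$$

We write $\tilde G_x(m,n;E)$ for the Green's function of the Hermitian operator $\tilde H_0(x)$.

### B. Determinants of the dual model

A *window* is an interval $I$ of $N$ sites. Let $B_I$ be the restriction of $\tilde H_0(x)-E$ to $I$, where $x$ may be complex. The following two lemmas are proved in Appendix A.

**Lemma 1.** *For $0<\kappa<h_c$ and $\varepsilon>0$ there are $\delta>0$ and $N_0$ such that*

$$
|\mathrm{adj}\,B_I(m,n)|\le e^{\varepsilon N-\kappa|m-n|}
$$

*whenever $N\ge N_0$, $\mathrm{dist}(E,\Sigma)\le\delta$ and $|\mathrm{Im}\,x|\le\delta$.*

**Lemma 2.** *Let $\varepsilon>0$, $z\in\mathbb C$, and let $J\subset\mathbb Z$ be an interval. If every factor below is at least $d\in(0,1]$, then*

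$$
\prod_{a\in J}\Big|2\sin\frac{z+a\alpha}2\Big|\ge c_\varepsilon\,d\,e^{-\varepsilon|J|}.
$$

Let $\xi$ be the center of $I$ and put $X=x+\xi\alpha$. Reflection about $\xi$, followed by transposition, shows that $\det B_I$ is even in $X$. It is a trigonometric polynomial with leading term $e^{iNX}$. Hence

$$
\det B_I=Q_N(2\cos X),\qquad|\det B_I|=\prod_{i=1}^N\Big|2\sin\frac{X-x_i}2\Big|\Big|2\sin\frac{X+x_i}2\Big|,\tag{4}
$$

where $Q_N$ is monic of degree $N$, with roots $2\cos x_i$ that do not depend on $x$ or $\xi$.

Now slide the window through a set $J$ of consecutive centers, and suppose that all the sine factors that occur are at least $d$. Apply Lemma 2 to each of the $2N$ factors and take the geometric mean over $J$. We find that some window in this family has

$$
|\det B_I|\ge e^{-2\varepsilon N}(c_\varepsilon d)^{2N/|J|}.\tag{5}
$$

Finally, if $u$ is bounded, $f=(\tilde H_0(x)-E)u$ and $B_I$ is invertible, then for $j\in I$

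$$
u_j=\sum_{i\in I}B_I^{-1}(j,i)\Big[f_i-\sum_{\mu\notin I}v_{i-\mu}u_\mu\Big].\tag{6}
$$

By Lemma 1, the total coefficient of $u_\mu$ in (6) is at most

$$
CN|\det B_I|^{-1}e^{\varepsilon N-\kappa|j-\mu|}.\tag{7}
$$

### C. Green's function and propagator

**Proposition 1.** *Let $0<\kappa<h_c$ and $\varepsilon'>0$. Uniformly in real $x$, with $\eta=\min(1,\mathrm{dist}(E,\Sigma))>0$ and $t\ge1$,*

$$
|\tilde G_x(m,n;E)|\le C\eta^{-2-\varepsilon'}e^{-\kappa|m-n|},\tag{8}
$$

$$
|e^{-it\tilde H_0(x)}(m,n)|\le Ct^{1+\varepsilon'}e^{-\kappa|m-n|}.\tag{9}
$$

*Proof.* We choose parameters in the following order:

1. $\kappa_1\in(\kappa,h_c)$.
2. $\sigma\in(0,1/4)$ such that $s=2/(1-2\sigma)<2+\varepsilon'/2$.
3. $A=6/[\sigma(\kappa_1-\kappa)]$.
4. $\varepsilon>0$ such that $3\varepsilon A<\min(1,\varepsilon'/4)$.

We use Lemma 1 with $\kappa_1$ and $\varepsilon$. Take $\mathrm{dist}(E,\Sigma)\le\delta$ with $\delta$ small, assume $\eta_0=|\mathrm{Im}\,E|>0$, and put $N=\lceil A\ln(1/\eta_0)\rceil$.

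For a site $j$, consider the windows of length $N$ in which $j$ is at distance at least $\sigma N$ from the complement. There are at least $(1-2\sigma)N$ of them, and they are consecutive. Let $d_j$ be the distance from $E$ to the eigenvalues of $\tilde H_0(x)$ in these windows, capped at $1$. The eigenvalues are real, so $d_j\ge\eta_0$.

Replacing $x$ by $x+w$, with $|w|\le1$, changes a window matrix by at most $4|w|$ in norm. The determinants therefore have no zeros for $|w|<d_j/4$, so all sine factors in (4) are at least $cd_j$. By (5), one of these windows, $I_j$, has $|\det B_{I_j}|\ge ce^{-2\varepsilon N}d_j^{\,s}$.

Apply (6) in $I_j$ to $u=\tilde G_x(\cdot,n;E)$. By (7), the coefficients of the $u_\mu$, multiplied by $e^{\kappa|j-\mu|}$, sum to at most

$$
CNe^{3\varepsilon N}\eta_0^{-4}e^{-(\kappa_1-\kappa)\sigma N}\le\tfrac12 .
$$

Multiply (6) by the bounded weight $e^{\kappa\min(|j-n|,M)}$, take the supremum over $j$, and let $M\to\infty$. The source term occurs only for $|j-n|<N$, so

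$$
|\tilde G_x(j,n;E)|\le C\eta_0^{-\varepsilon'/4}\,d(E)^{-s}e^{-\kappa|j-n|},\qquad d(E)=\min_{|j'-n|<N}d_{j'}\ge\eta_0 .\tag{10}
$$

This is (8) with $|\mathrm{Im}\,E|$ in place of $\eta$. The function $\ln|\tilde G_x|$ is subharmonic off $\Sigma$, and the mean of $\ln|\mathrm{Im}\,E|$ on any circle of radius $\varrho$ is at least $\ln(\varrho/2)$. Averaging on the circle of radius $\eta/2$ about $E$ proves (8) for $\eta\le\delta/2$. The maximum principle gives it for the remaining $E$.

For (9), use Cauchy's formula on a rectangle around $\Sigma$ with horizontal sides $\mathrm{Im}\,E=\pm1/t$. On these sides, $d(E)$ is the capped distance to a fixed set of $O(N^2)$ real points. Hence

$$
\int d(E)^{-s}\,|dE|\le CN^2t^{s-1},\qquad N=O(\ln t).
$$

Using (10) within distance $\delta$ of $\Sigma$, and (8) elsewhere, gives (9). ∎

Hermiticity also gives $|\tilde G_x|\le1/\eta$ and $|e^{-it\tilde H_0}(m,n)|\le1$. Take geometric means of these bounds with (8) and (9), giving the latter the weight $h'/\kappa$, where $|h|<h'<\kappa$. The resulting kernels decay as $e^{-h'|m-n|}$, so they remain summable after multiplication by the gauge factor in (3). Choosing $h'$ near $|h|$ and $\kappa$ near $h_c$, we obtain for every $\varepsilon>0$

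$$
\|R_h(E)\|\le C\eta^{-1-p-\varepsilon},\qquad\|e^{-itH_h}\|\le Ct^{p+\varepsilon}.\tag{11}
$$

In particular, $\mathrm{spec}\,H_h\subset\Sigma$. The moments $\mathrm{tr}\,H_h^n$ do not depend on $h$, so $\mathrm{tr}\,R_h(E)=\int d\mathcal N(E')/(E'-E)$. This function is singular at every point of $\Sigma$, hence $\mathrm{spec}\,H_h=\Sigma$.

## IV. Spectral gaps and lower bounds

### A. Analytic continuation and the LE

For $E\notin\Sigma$, let $G(\theta,E)$ and $F(\theta,E)$ be the $(0,0)$ and $(0,1)$ entries of the resolvent of the original model. They are holomorphic for $|\mathrm{Im}\,\theta|<h_c$. The matrix

$$
\Pi(\theta)=\begin{pmatrix}F(\theta)&-G(\theta+\alpha)\\G(\theta)&1-F(\theta)\end{pmatrix}
$$

projects initial data $(u_1,u_0)$ onto the solution decaying at $+\infty$, along the solution decaying at $-\infty$.

**Proposition 2.** *Let $D\subset\mathbb C$ be open and $h_1\le r$. Suppose that $G(\cdot,E)$ extends holomorphically to $|\mathrm{Im}\,\theta|<h_1$ for each nonreal $E\in D$. Then $\gamma(E,h)=\gamma(E)$ for all $E\in D$ and $|h|<h_1$.*

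*Proof.* The Wronskian relation and the equation at site $0$ give

$$
F(\theta)(F(\theta)-1)=G(\theta)G(\theta+\alpha),\qquad F(\theta)+F(\theta-\alpha)-1=(E-V(\theta))G(\theta).
$$

Subtracting from the first identity its translate by $-\alpha$, and using the second, yields

$$
F(\theta)-F(\theta-\alpha)=\frac{G(\theta+\alpha)-G(\theta-\alpha)}{E-V(\theta)}.
$$

Thus $F$ extends meromorphically, and the quadratic identity excludes poles. So $\Pi$ extends to a holomorphic invariant projection of rank one.

Its range has a nonvanishing holomorphic periodic section, because holomorphic line bundles on an annulus are trivial. The transfer matrix acts on this section by a zero-free multiplier $m(\theta)$, and $\gamma(E,h)=|\langle\ln|m|\rangle_h|$. The mean is affine in $h$, with slope determined by the winding number of $m$.

The winding number does not depend on the section. On the real line we may take $m=u_1/u_0$, which lies in a fixed open half-plane when $E$ is nonreal. Hence the slope is zero. Finally, $\gamma(\cdot,h)$ and $\gamma(\cdot)$ are subharmonic, so their equality extends to real $E$. ∎

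### B. Structure of the gaps

For $k\neq0$, let $[a_k,b_k]$ be the level set $\{\mathcal N=k\omega\bmod1\}$. It is either a point or the closure of a gap, and every gap occurs in this way [20]. Write $e_k$ for its midpoint and $s_k$ for its half-length. Let $E_\pm$ be the extreme points of $\Sigma$. The next two lemmas are proved in Appendix B.

**Lemma 3.** *We have $s_k\le Ce^{-c|k|}$. The distance $d_{jk}$ between the level sets with labels $j\ne k$ is at least $c|j-k|^{-C}$. The distance from the $k$-th level set to $E_\pm$ is at least $c|k|^{-C}$.*

**Lemma 4.** *For every $\varepsilon>0$, the open gaps satisfy $\gamma(e_k)\le C_\varepsilon s_k^{1-\varepsilon}$. There are a function $G_*(E)$, holomorphic and nonzero off $[E_-,E_+]$, and constants $|w_k|\le Cs_k$, such that for real $\theta$ and $E\notin[E_-,E_+]$*

$$
\frac{G(\theta,E)}{G_*(E)}=1+\sum_{k:\,s_k>0}\frac{w_k\,G(\theta,e_k)}{E-e_k}.\tag{12}
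$$

*The residues are absolutely summable, uniformly in $\theta$.*

At the midpoint $e_k$ of an open gap, the two decaying solutions can be written as Bloch waves. Appendix C proves the following description.

**Lemma 5.** *At $E=e_k$ there are solutions $\zeta^{\pm j}\psi_\pm(\theta+j\alpha)$, where $\zeta$ is real and $|\zeta|=e^{-\gamma(e_k)}$. Their Wronskian $W$ is constant. There are numbers $\ell_\pm\ge0$ such that, for each fixed $\varepsilon>0$ and $y\in[0,h_c)$ and all large $|k|$,*

$$
\sup_{|\mathrm{Im}\,\theta|\le y}|\psi_\pm|\le Ce^{(y+\varepsilon)\ell_\pm},\tag{13}
$$

$$
\langle\ln|\psi_\pm|\rangle_y\ge(y-\varepsilon)\ell_\pm-C\qquad(y>0).\tag{14}
$$

*The constants are independent of $k$.*

### C. Sharpness of the exponents

Since $H_{-h}=H_h^*$ and the $e_k$ are real, it suffices to prove the resolvent lower bound for a positive phase $h_0\in(0,h_c)$. Suppose that it fails along the gap midpoints. Then there is $0\le p_0<h_0/h_c$ such that

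$$
\|R_{h_0}(e_k)\|\le Cs_k^{-1-p_0}\quad\text{for all open gaps}.\tag{15}
$$

We will show that the LE then vanishes on $\Sigma$ beyond $h_c$.

**Step 1: a bound that holds up to $h_c$.** Fix an open gap with $|k|$ large. Put $\ell=\ell_++\ell_-$, $\Lambda=\ln(1/s_k)$ and $Y=-\ln|W|$. For $m\le n$, the resolvent kernel at $e_k$ is

$$
W^{-1}\zeta^{n-m}\psi_-(\theta+m\alpha)\psi_+(\theta+n\alpha).
$$

Let $M=\lceil1/\gamma(e_k)\rceil$. The block $-M<m\le0\le n<M$ has rank one, and $|\zeta|^{n-m}\ge c$ on it. Bound its norm from below by the arithmetic-geometric mean inequality, and average over $\phi$. This gives

$$
\ln\|R_{h_0}(e_k)\|\ge\ln M+\langle\ln|\psi_+|\rangle_{h_0}+\langle\ln|\psi_-|\rangle_{h_0}+Y-C.
$$

Together with (14), (15) and Lemma 4, we obtain

$$
(h_0-\varepsilon)\ell+Y\le(p_0+\varepsilon)\Lambda+C.\tag{16}
$$

By (13) at $y=0$, we have $Y\ge-\varepsilon\ell-C$. Hence $(h_0-2\varepsilon)\ell\le(p_0+\varepsilon)\Lambda+C$. For $h_0\le h<h_c$, the identity $G=\psi_+\psi_-/W$ and (13) now give

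$$
\ln\sup_{|\mathrm{Im}\,\theta|\le h}|G(\theta,e_k)|\le(h+\varepsilon)\ell+Y+C\le\frac{h(p_0+\varepsilon)}{h_0-2\varepsilon}\Lambda+C.
$$

Fix $q$ with $p_0h_c/h_0<q<1$. For every $h<h_c$ and all large $|k|$ we have shown that

$$
\sup_{|\mathrm{Im}\,\theta|\le h}|G(\theta,e_k)|\le C_hs_k^{-q}.\tag{17}
$$

The essential point is that $q$ does not depend on $h$.

**Step 2: continuation beyond $h_c$.** We remove the low-order gaps from (12) with the polynomial

$$
P_K(E)=\prod_{0<|k|\le K}(E-e_k),
$$

in which closed gaps are included. The points $k\omega$ are equidistributed modulo $1$, so the $e_k$ are distributed according to $d\mathcal N$. By the Thouless formula, $(2K)^{-1}\ln|P_K(E)|\to\gamma(E)\ge0$ for nonreal $E$.

We also have $\gamma=0$ on $\Sigma$ and $\mathrm{dist}(e_k,\Sigma)\to0$. Upper semicontinuity of logarithmic potentials therefore gives

$$
\sup_{|k|>K}|P_K(e_k)|\le e^{o(K)}.
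$$

Multiplying (12) by $P_K$, we get

$$
P_K(E)\frac{G(\theta,E)}{G_*(E)}=S_K(\theta,E)+\sum_{|k|>K,\ s_k>0}\frac{P_K(e_k)\,w_k\,G(\theta,e_k)}{E-e_k},\tag{18}
$$

where $S_K$ is a polynomial in $E$.

Fix $r_1\in(h_c,r)$ and $\rho>4+\sup_{|\mathrm{Im}\,\theta|\le r_1}|V|$. The sum in (18) vanishes at $E=\infty$, so

$$
S_K(\theta,E)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{P_K(z)G(\theta,z)}{G_*(z)(z-E)}\,dz .
$$

On this contour, the Neumann series for $G$ converges for $|\mathrm{Im}\,\theta|\le r_1$. Thus $S_K$ is holomorphic in that wider strip, and $|S_K|\le CC_0^K$ there for $|E|<\rho-1$, with a fixed $C_0>1$.

Fix a nonreal $E$ in this disc, and let $\hat G_n(E)$ be the $n$-th Fourier coefficient of $G(\cdot,E)$. By Lemma 3,

$$
\sum_{|k|>K}s_k^{1-q}\le Ce^{-c_1K},
$$

with $c_1>0$ independent of $h$. Equations (17) and (18) then give, for large $K$,

$$
|\hat G_n(E)|\le C_{E,h}\,e^{o(K)}\left(C_0^Ke^{-r_1|n|}+e^{-c_1K}e^{-h|n|}\right).
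$$

Choose $a>0$ with $a\ln C_0<(r_1-h_c)/2$, and put $K=\lfloor a|n|\rfloor$. Let $|n|\to\infty$ and then $h\uparrow h_c$. We find

$$
\limsup_{|n|\to\infty}\frac{\ln|\hat G_n(E)|}{|n|}\le-h_1,\qquad h_1=h_c+\min\Big(\frac{r_1-h_c}2,\ ac_1\Big)>h_c .
$$

So $G(\cdot,E)$ is holomorphic for $|\mathrm{Im}\,\theta|<h_1$, and $h_1$ does not depend on $E$. By Proposition 2, $\gamma(E,h)=0$ on $\Sigma$ for all $|h|<h_1$. This contradicts the definition of $h_c$. Hence (15) is false, which together with (11) proves (2).

**Step 3: the propagator.** Suppose that $\|e^{-itH_h}\|\le Ct^{p_1}$ for $t\ge1$, with $0\le p_1<p$. The Laplace transform gives $\|R_h(E)\|\le C(\mathrm{Im}\,E)^{-1-p_1}$ for $0<\mathrm{Im}\,E\le1$. In the lower half-plane, (11) gives the exponent $1+p+\varepsilon$.

Average the subharmonic function $\ln\|R_h\|$ over the circle of radius $s_k/2$ about $e_k$. The result is (15) with $h_0=|h|$ and $p_0=(p_1+p+\varepsilon)/2<p$. This has just been excluded. Together with (11), this proves (1) and completes the proof of Theorem 1. ∎

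## V. Non-reciprocal hopping and typical models

### A. Proof of Theorem 2

By Proposition 2, $\gamma(E,h)=\gamma(E)$ for all $E$ and $|h|<h_c$. Let $E\notin\Sigma$. At each step, the norm of the solution in the range of $\Pi$ is multiplied by

$$
\|T(\theta+\alpha)\Pi(\theta)\|_{\rm HS}\big/\|\Pi(\theta)\|_{\rm HS}.
$$

The logarithm of this factor is smooth in $\phi$ and has mean $-\gamma(E)$. By the Diophantine condition, its Birkhoff sums differ from their means by a bounded amount. The same argument applies to $1-\Pi$. Hence the two solution vectors have norms comparable to $e^{\mp j\gamma(E)}$, locally uniformly in $E\notin\Sigma$.

We have $H_{h,g}(m,n)=e^{g(m-n)}H_h(m,n)$. Take $g>0$; the other sign is symmetric.

- If $\gamma(E)>g$, the inverse of $H_{h,g}-E$ has kernel $e^{g(m-n)}R_h(E)(m,n)$.
- If $\gamma(E)<g$, it has the one-sided kernel supported on $m<n$, equal to $e^{g(m-n)}$ times an entry of the transfer matrix between $m$ and $n$.

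In both cases the kernel is bounded by $Ce^{-|\gamma(E)-g||m-n|}$, which gives the upper estimate. For $E\in\Sigma$ the one-sided kernel is also summable, because the transfer matrices grow subexponentially [21].

For the lower estimate, take the solution of $H_{h,g}u=Eu$ whose vector norm is comparable to $e^{(g-\gamma(E))j}$. Multiply it by a tent function of width $M=\lceil|\gamma(E)-g|^{-1}\rceil$. This gives a test vector with relative error $O(1/M)$. For $E\in\Gamma_g$ we may take $M$ arbitrarily large, so $E$ is in the spectrum.

Finally, the complex gradient of $\gamma$ is $\int d\mathcal N(E')/(E-E')$. It vanishes only at the maximum of $\gamma$ in each gap, where the zero is simple. Near regular points of $\Gamma_g$, the quantity $|\gamma-g|$ is comparable to $\mathrm{dist}(E,\Gamma_g)$. Near a saddle it is at least a constant times the square of this distance, and it is comparable to that square along the real axis. ∎

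### B. Aubry-André model

Let $V=2\lambda\cos\theta$ with $\lambda>0$. On $\Sigma$ one has $\gamma(E,h)=\max(0,\ln\lambda+|h|)$ [6]. For $\lambda<1$, Theorem 1 gives

$$
p=\frac{|h|}{\ln(1/\lambda)},\qquad0<|h|<\ln(1/\lambda).
$$

For $\lambda>1$ and $h=0$, the automorphism $(U,Z)\mapsto(Z,U^*)$ identifies $H_{0,g}$ with $\lambda$ times the model with coupling $1/\lambda$ and imaginary phase $-g$. So Theorem 1 and its corollary also hold in the localized phase of the non-reciprocal chain, with

$$
p=\frac{|g|}{\ln\lambda},\qquad0<|g|<\ln\lambda .
$$

Both real robust spectra of the AA model found in [7] thus have exact stability exponents.

### C. Soukoulis-Economou model

Let $V=2\lambda_1\cos\theta+2\lambda_2\cos2\theta$, and suppose that the Hermitian model is subcritical on its whole spectrum. Then $p=|h|/\min_\Sigma\chi_1$. The second dual LE plays no role, and the formula remains valid if $\chi_1=\chi_2$ at the minimizing energy.

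## VI. Summary and outlook

We have shown that the ratio $|h|/h_c$ determines the amplification, the resolvent growth and the spectral stability of a quasicrystal throughout its unbroken phase. As $|h|$ increases from $0$ to $h_c$, the resolvent exponent moves from the Hermitian value $1$ to the value $2$ of a Jordan block of size two. The spectrum itself does not move.

The upper bounds hold at all energies and times. The matching lower bounds are proved along sequences, and we do not claim that the limits superior are limits. The Diophantine condition is used throughout. Liouville frequencies, the threshold $|h|=h_c$ and the mixed phase above it are not treated here.

## Appendix A: Proofs of Lemmas 1 and 2

**Lemma 1.** Let $M=\tilde H_{\pm\kappa}(x)-E$ and $y=\mathrm{Im}\,x$. We regard $M$ as an element of the rotation algebra depending continuously on $(E,y)$. For $\varrho>0$ put

$$
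\Phi_\varrho(E,y)=\tfrac12\,\mathrm{tr}\ln(M^*M+\varrho^2).
$$

This function is continuous in $(E,y)$ and decreases as $\varrho\downarrow0$.

We first show that its limit at $y=0$ is at most $\gamma(E,\pm\kappa)$. Work in the original representation, and let $K_N$ be the restriction of $M^*M$ to $N$ consecutive sites. Concavity of the logarithm gives

$$
2N\Phi_\varrho(E,0)\le\langle\ln\det(K_N+\varrho^2)\rangle,
$$

where the average is over $\phi$. By the Cauchy-Binet formula, $\det K_N$ is the sum of the squared moduli of the maximal minors of an $(N+2)\times N$ tridiagonal matrix.

Deleting rows $i<j$ from that matrix gives, up to sign, the Dirichlet determinant on the sites strictly between $i$ and $j$. This is an entry of a transfer matrix of length at most $N$. It is bounded by $e^{N(\gamma(E,\pm\kappa)+o(1))}$, uniformly in $\phi$, by Furman's upper bound for continuous cocycles over a uniquely ergodic map [21]. Letting $\varrho\downarrow0$ and then $N\to\infty$ proves the claim.

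The limit is therefore nonpositive on the compact set $\Sigma\times\{0\}$. By monotonicity and compactness, there are $\varrho,\delta>0$ such that $\Phi_\varrho<\varepsilon/2$ for $\mathrm{dist}(E,\Sigma)\le\delta$ and $|y|\le\delta$.

Return to the dual representation, and let $M_I$ be the restriction of $M$ to a window. The norm of an adjugate is the product of all singular values except the smallest. Hence

$$
\|\mathrm{adj}\,M_I\|\le\varrho^{-1}\det(M_I^*M_I+\varrho^2)^{1/2}=e^{N(\Phi_\varrho+o(1))}.
$$

The last estimate is uniform in the parameters. To see this, approximate $\ln(\cdot+\varrho^2)$ by polynomials. For a polynomial, boundary terms are $o(N)$, and the diagonal averages converge uniformly by unique ergodicity.

Thus $\|\mathrm{adj}\,M_I\|\le e^{\varepsilon N}$ for large $N$. By (3),

$$
\mathrm{adj}\,M_I(m,n)=e^{\mp\kappa(m-n)}\,\mathrm{adj}\,B_I(m,n).
$$

Using both signs proves the lemma. ∎

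**Lemma 2.** Let $\sigma_a=|2\sin((\mathrm{Re}\,z+a\alpha)/2)|$, and let $a_0$ minimize $\sigma_a$ on $J$. Bound the factor with index $a_0$ from below by $d$, and every other factor by $\sigma_a$.

By the Diophantine condition, at most $C|J|t^{1/\tau}$ indices $a\ne a_0$ have $\sigma_a\le t$. Integrating this count against $dt/t$ gives, for $0<\varrho<1$,

$$
\sum_{a\ne a_0}\ln\sigma_a\ge\sum_{a\ne a_0}\ln\max(\sigma_a,\varrho)-C|J|\varrho^{1/\tau}.
$$

The truncated logarithm is continuous and has nonnegative mean, since $\ln|2\sin(\cdot/2)|$ has mean zero. Choose $\varrho$ small and apply unique ergodicity. ∎

## Appendix B: Proofs of Lemmas 3 and 4

**Lemma 3.** We first show that $\mathcal N$ is Hölder continuous. Take $E=E_0+i\eta$ with $E_0\in\Sigma$ and $\eta$ small. Fix $0<\kappa<h_c$ and put $N=\lceil(8/\kappa)\ln(1/\eta)\rceil$. Consider the windows of length $N$ in which $0$ is at distance at least $N/4$ from the complement.

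For $a>0$, all their sine factors in (4) exceed $e^{-aN}$, except on a set of $x$ of measure at most $CN^2e^{-aN}$. Outside this set, (5)–(7) and $|\tilde G_x|\le1/\eta$ give

$$
|\tilde G_x(0,0;E)|\le Ce^{(3\varepsilon+4a)N}\left(1+Ne^{-\kappa N/4}/\eta\right)\le\eta^{-1/2},
$$

provided that $a$ and $\varepsilon$ are small. On the exceptional set we use the bound $1/\eta$. Therefore

$$
\mathcal N(E_0+\eta)-\mathcal N(E_0-\eta)\le2\eta\,\mathrm{Im}\,\mathrm{tr}\,R_0(E)\le C\eta^c .
$$

The values of $\mathcal N$ on two level sets differ by at least $c|j-k|^{-\tau}$, and $\mathcal N(E_\pm)\in\{0,1\}$. The separation bounds follow.

For the gap sizes, take $E=e_k$ in an open gap and put $f=(1,i)\,\Pi\,(1,i)^{T}$. For real $\theta$, the two decaying solutions $u^\pm$ can be taken real, and

$$
f=-i\,\frac{(u_1^++iu_0^+)(u_1^-+iu_0^-)}{u_1^+u_0^--u_0^+u_1^-}.
$$

Hence $|f|\ge1$. In the gap with label $k$, both invariant directions have the same degree $\pm k$ in $\mathbb{RP}^1$. This is the rotation-number form of gap labeling [20]. Thus $f$ has winding number $\pm k$.

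By Jensen's formula, $\sup|f|\ge e^{|k|h_c/2}$ on one of the lines $\mathrm{Im}\,\theta=\pm h_c/2$. By (11), this supremum is at most $Cs_k^{-2}$. So $s_k\le Ce^{-|k|h_c/4}$. ∎

**Lemma 4.** Since $\gamma=0$ on $\Sigma$, Kotani's theorem [18] gives $\mathrm{Re}\,G(\theta,E+i0)=0$ for almost every real $\theta$ and almost every $E\in\Sigma$. The exponential representation of the Herglotz function $G$ is then Craig's formula [19]:

$$
G(\theta,E)=\frac{-1}{\sqrt{(E-E_-)(E-E_+)}}\prod_k\frac{E-\mu_k(\theta)}{\sqrt{(E-a_k)(E-b_k)}},\qquad\mu_k(\theta)\in[a_k,b_k].
$$

Here and below, products run over open gaps. Lemma 3 implies

$$
L_k:=\prod_{j\ne k}\Big(1+\frac{2s_j}{d_{jk}}\Big)\le e^{C\ln^2(|k|+2)}.
$$

Indeed, the factors with $|j|\le C\ln(|k|+2)$ are polynomially bounded in $k$, and the remaining factors have a bounded product.

For $E$ in the $k$-th gap, Craig's formula gives

$$
|G(\theta,E)|\le\frac{C|k|^CL_k\,s_k}{\sqrt{(E-a_k)(b_k-E)}}.
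$$

Now $\gamma'=-\langle G\rangle_0$ in the gap, and $\gamma(a_k)=0$. Integration gives $\gamma(e_k)\le C|k|^CL_ks_k$. This is at most $C_\varepsilon s_k^{1-\varepsilon}$, because $s_k$ decays exponentially.

Define $G_*$ by Craig's formula with $\mu_k=e_k$. Then

$$
\frac G{G_*}=\prod_k\frac{E-\mu_k}{E-e_k}.
$$

Expand the finite subproducts in partial fractions. Their residues at $e_k$ are bounded by the summable sequence $s_kL_k$, so we may pass to the limit by dominated convergence. The limiting residue is $w_kG(\theta,e_k)$, where

$$
|w_k|=s_k\sqrt{(e_k-E_-)(E_+-e_k)}\prod_{j\ne k}\frac{\sqrt{(e_k-a_j)(e_k-b_j)}}{|e_k-e_j|}\le Cs_k .
$$

The last inequality is the arithmetic-geometric mean inequality. This proves (12) for almost every $\theta$, and continuity gives it for all $\theta$. ∎

## Appendix C: Proof of Lemma 5

**Bloch waves.** For real $\theta$, each invariant direction at $e_k$ has a real analytic unit section that is periodic or antiperiodic. The corresponding multiplier is real, periodic and nonzero. By the Diophantine condition, its logarithmic modulus is a constant plus an analytic coboundary. Rescaling the section makes the multiplier constant.

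This gives real functions $\psi_\pm$, with multipliers of moduli $e^{\mp\gamma(e_k)}$. The Wronskian is continuous, real and nonzero. So the product of the multipliers is $1$, and the Wronskian is constant.

Let $\psi$ be either function. Its Fourier coefficients $\hat\psi(n)$, indexed by $\mathbb Z$ or $\mathbb Z+\frac12$, satisfy

$$
\tilde H_0(x)\hat\psi=e_k\hat\psi,\qquad\mathrm{Re}\,x\in\{0,\pi\},\quad|\mathrm{Im}\,x|=\gamma(e_k).
$$

Lemma 1 applies for large $|k|$, since $s_k$ and $\gamma(e_k)$ tend to zero. Reality gives $|\hat\psi(-n)|=|\hat\psi(n)|$. Normalize $\max|\hat\psi|=1$, and choose $\ell\ge0$ with $|\hat\psi(\pm\ell)|=1$.

**Decay outside the two peaks.** Fix $0<\kappa<\kappa_1<h_c$ and $0<\varepsilon_1<(\kappa_1-\kappa)/30$. Let $D=\max(N_1,\varepsilon\ell)$, where $N_1$ is large and independent of $k$. Take $n>\ell+D$ and put $N=n-\ell$.

Choose $N+1$ centers $\xi$ of windows of length $N$, forming two consecutive blocks inside the disjoint ranges

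$$
\ell<\xi\le\ell+N/3,\qquad|\xi-n|\le N/3+2 .
$$

The nodes $y_\xi=2\cos(x+\xi\alpha)$ satisfy

$$
|y_\xi-y_{\xi'}|=\Big|2\sin\frac{(\xi-\xi')\alpha}2\Big|\Big|2\sin\frac{2x+(\xi+\xi')\alpha}2\Big| .
$$

For $\xi\ne\xi'$, both $\xi-\xi'$ and $\xi+\xi'$ are nonzero integers of size $O(N/\varepsilon)$. Since $\mathrm{Re}\,2x\in2\pi\mathbb Z$, every sine factor is at least $c(N/\varepsilon)^{-\tau}$. Lemma 2, applied to at most six intervals, gives

$$
\prod_{\xi'\ne\xi}|y_\xi-y_{\xi'}|\ge e^{-\varepsilon_1N}.
$$

The polynomial $Q_N$ in (4) is monic, so Lagrange interpolation gives

$$
1=\sum_\xi\frac{Q_N(y_\xi)}{\prod_{\xi'\ne\xi}(y_\xi-y_{\xi'})}.
$$

Hence one of the windows has $|\det B_I|\ge e^{-2\varepsilon_1N}$.

This window contains a site $j\in\{\ell,n\}$ at distance at least $N/7$ from its complement. Equations (6) and (7), used with $\kappa_1$ and $\varepsilon_1$, yield

$$
|\hat\psi(j)|\le\tfrac12\sup_\mu e^{-\kappa|j-\mu|}|\hat\psi(\mu)|.
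$$

This is impossible for $j=\ell$, where $|\hat\psi|$ is maximal. It therefore holds for $j=n$, and by symmetry for every $|n|>\ell+D$.

Multiply by the bounded weight $\exp[\kappa\min(M,\max(|n|-\ell-D,0))]$, take the supremum over $n$, and let $M\to\infty$. We obtain

$$
|\hat\psi(n)|\le e^{-\kappa\max(|n|-\ell-D,\,0)}.
$$

Summing the Fourier series and renaming $\varepsilon$ proves (13). The bound is uniform for $0\le y\le y_*$, for any fixed $y_*<\kappa$.

**The mean on a line.** Let $0<y<y_*$ and put $\Psi=e^{i\ell\theta}\psi$. By (13), $|\Psi|\le Ce^{\varepsilon\ell}$ on $0\le\mathrm{Im}\,\theta\le y_*$. The zeroth Fourier coefficient of $\Psi$ has modulus $1$, so $|\Psi|\ge1$ at some point of the line $\mathrm{Im}\,\theta=y$.

The function $\ln(Ce^{\varepsilon\ell}/|\Psi|)$ is nonnegative and superharmonic on this cylinder. By the weak Harnack inequality, its mean on the line is at most a fixed multiple of its infimum there. Hence

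$$
\langle\ln|\Psi|\rangle_y\ge-C_y(\varepsilon\ell+\ln C),
$$

where $C_y$ depends only on $y$ and $y_*$. Since $\ln|\psi|=\ell y+\ln|\Psi|$ on the line, renaming $\varepsilon$ gives (14). ∎

## References

1. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
2. S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).
3. N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
4. S. Longhi, Phys. Rev. Lett. **122**, 237601 (2019).
5. H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu and S. Chen, Phys. Rev. B **100**, 054301 (2019).
6. A. Avila, Acta Math. **215**, 1 (2015).
7. Y. Liu, Q. Zhou and S. Chen, *Localization transition, spectrum structure and winding numbers for one-dimensional non-Hermitian quasicrystals*, arXiv:2009.07605.
8. L. Ge, S. Jitomirskaya, J. You and Q. Zhou, *Multiplicative Jensen's formula and quantitative global theory of one-frequency Schrödinger operators*, arXiv:2306.16387.
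9. X. Wang, Z. Wang, J. You and Q. Zhou, *Winding number, density of states and acceleration*, arXiv:2304.02486.
10. X. Wang, J. You and Q. Zhou, J. Spectr. Theory **14**, 355 (2024).
11. L. N. Trefethen and M. Embree, *Spectra and Pseudospectra* (Princeton University Press, 2005).
12. A. Ghatak, D. H. Kaltsas, M. Kulkarni and K. G. Makris, *Diffraction and pseudospectra in non-Hermitian quasiperiodic lattices*, arXiv:2410.09185.
13. W. Liu and X. Wang, *Sharp logarithmic quantum dynamics for quasiperiodic Schrödinger operators*, arXiv:2608.29339.
14. J. Bourgain and S. Jitomirskaya, Invent. Math. **148**, 453 (2002); A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).
15. R. Han and W. Schlag, *Non-perturbative localization on the strip and Avila's almost reducibility conjecture*, arXiv:2306.15122.
16. L. Ge, *On the almost reducibility conjecture*, Geom. Funct. Anal. **34** (2024).
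17. M. Leguil, J. You, Z. Zhao and Q. Zhou, *Asymptotics of spectral gaps of quasi-periodic Schrödinger operators*, arXiv:1712.04700.
18. S. Kotani, in *Stochastic Analysis* (North-Holland, 1984), p. 225; B. Simon, Commun. Math. Phys. **89**, 227 (1983).
19. W. Craig, Commun. Math. Phys. **126**, 379 (1989); G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).
20. R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); F. Delyon and B. Souillard, Commun. Math. Phys. **89**, 415 (1983).
21. A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
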